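# The Dunford–Pettis property for Lipschitz-free spaces beyond $\mathbb R^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that $\mathcal F(M)$ has the Dunford–Pettis property for every complete metric space $M$ of finite Hausdorff or Nagata dimension, and for every $M\subset\ell_1$. Among closed subsets of reflexive spaces, we characterise those for which $\mathcal F(M)$ has the property. It fails for $\mathcal F(c_0)$ and for $\mathcal F(L_1)$, and the latter is isomorphic to Pełczyński's universal basis space. We also prove that $\mathcal F(\ell_1)$ is not isomorphic to $(\bigoplus_n\mathcal F(\ell_1^n))_{\ell_1}$. This answers both parts of a problem of Mason and the remaining case of a question of Candido, Cúth and Doucha.

## 1. Introduction

### 1.1. Main results

For a metric space $M$ with basepoint $0$, let $\mathrm{Lip}_0(M)$ be the space of real Lipschitz functions vanishing at $0$, normed by the least Lipschitz constant $\mathrm{Lip}(f)$. The closed span of the point evaluations in its dual is the *Lipschitz-free space* $\mathcal F(M)$, and $\mathcal F(M)^*=\mathrm{Lip}_0(M)$. A Banach space $X$ has the *Dunford–Pettis property* (DPP) if $x_n^*(x_n)\to0$ for all weakly null sequences $(x_n)\subset X$ and $(x_n^*)\subset X^*$.

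Mason [Ma] proved that $\mathcal F(M)$ has the DPP for every $M\subset\mathbb R^d$. To extend this, we measure dimension by counting Weaver derivations, the measurable vector fields of a metric measure space (Definition 10). Call a complete metric space *infinitesimally finite-dimensional* if no nonzero finite measure on a compact subset admits $n$ independent derivations for every $n$. The *$\ell_1$-sum* of pointed metric spaces $M_i$ consists of the sequences $(x_i)$ with $\sum_i d(x_i,0)<\infty$, with metric $\sum_i d(x_i,y_i)$.

**Theorem 1.** *Let $M$ be a nonempty subset of an $\ell_1$-sum of infinitesimally finite-dimensional spaces. Then $\mathcal F(M)$ has the DPP.*

The corollary below covers all doubling spaces, including those that embed bi-Lipschitzly in no $\mathbb R^d$, such as the Heisenberg group. Part (iii) answers the first half of [Ma, Problem 4].

**Corollary 2.** *For a complete metric space $M$, each of the following implies that $\mathcal F(M)$ has the DPP:*

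1. *$M$ is a countable union of sets of finite Hausdorff dimension;*
2. *$M$ has finite Nagata dimension;*
3. *$M\subset\ell_1$.*

In a reflexive space, our sufficient condition is also necessary.

**Theorem 3.** *Let $M$ be a nonempty closed subset of a reflexive Banach space. Then $\mathcal F(M)$ has the DPP if and only if $M$ is infinitesimally finite-dimensional.*

For example, partial derivatives are independent derivations on any cube $\prod_i[0,a_i]$ with $a_i>0$ and $\sum a_i<\infty$. Its free space therefore fails the DPP for the $\ell_2$-metric, however fast $a_i$ decreases, and has it for the $\ell_1$-metric.

For separable $X$, the DPP of $\mathcal F(X)$ implies that of $X$. The next result shows that the converse is false.

**Theorem 4.** *(i) $\mathcal F(L_1[0,1])$ is isomorphic to Pełczyński's universal basis space $\mathbf P$.*

*(ii) If $M$ contains a bi-Lipschitz copy of $c_0$, then $\mathcal F(M)$ has a complemented subspace isomorphic to $\ell_2$.*

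This settles the matter for the classical spaces.

**Corollary 5.** *Let $X$ be an infinite-dimensional space of the form $c_0(\Gamma)$, $C(K)$ or $L_p(\mu)$, $1\le p\le\infty$. Then $\mathcal F(X)$ has the DPP if and only if $X$ is isomorphic to some $\ell_1(\Gamma)$.*

Candido, Cúth and Doucha [CCD, Question 8] asked whether $\mathcal F(\ell_p)$ is isomorphic to $(\bigoplus_n\mathcal F(\ell_p^n))_{\ell_1}$. Mason used the DPP to answer no for $1<p<\infty$, and the case $p=1$ is the second half of his Problem 4. By Corollary 2, the DPP cannot decide that case. We decide it by another method.

**Theorem 6.** *$\mathcal F(\ell_1)$ is not isomorphic to a complemented subspace of $(\bigoplus_n Z_n)_{\ell_1}$ if each $Z_n$ is complemented in its bidual. In particular, it is not isomorphic to $(\bigoplus_n\mathcal F(\ell_1^n))_{\ell_1}$.*

### 1.2. Background and motivation

Besides Mason's theorem, the main known source of the DPP is the Schur property, which $\mathcal F(M)$ has for complete purely 1-unrectifiable $M$ [AGPP]. Mason's proof adapts a cut-off construction of Bourgain [Bo]. Related constructions give Pełczyński's property (V\*) for compact subsets of superreflexive spaces [KP] and in finite Nagata dimension [JPPQ].

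We also use Bourgain's cut-offs, but with no smoothing of Lipschitz functions. They yield Proposition 12, which says that over *any* compact metric space, a weakly null sequence has a subsequence close to a bounded sequence of derivations of a single measure. The remaining tools for this are de Leeuw representations (see [APS]) and the Leibniz-rule argument familiar from normal currents [AK]. Bounds on the number of derivations in terms of dimension are known: see [S1, DR] for Hausdorff dimension and [S2] for Nagata dimension. We include short proofs of the weak bounds that we need.

Theorems 4 and 6 use the product measures of Godefroy and Kalton [GK], together with rapidly oscillating vector fields like the laminates of the calculus of variations. Theorem 4(i) is in the spirit of the Lipschitz quotient maps of [JLPS]; a compact space with free space $\mathbf P$ was found in [GP].

Cúth and Kalenda [CK] recently proved that $\mathcal F(\ell_1)$ is not complemented in its bidual. Their idea, which we follow, is that such a projection would give projections onto the finite-dimensional subspaces of $\ell_1$. Their result does not separate the two spaces in Theorem 6, since it also shows that $(\bigoplus_n\mathcal F(\ell_1^n))_{\ell_1}$ is uncomplemented in its bidual. Our new point is that it suffices to approximate the identity on one weakly compact set.

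### 1.3. Structure and overview

Section 2 records the known results that we use. Section 3 proves Proposition 12 and then the main results, in the order stated. Section 4 lists what remains open.

## 2. Some results from the literature

**Notation.** Scalars are real. We write $X\sim Y$ for isomorphism and $X\overset{c}{\hookrightarrow}Y$ if $X$ is isomorphic to a complemented subspace of $Y$. The DPP passes to complemented subspaces and fails in infinite-dimensional reflexive spaces. A hat denotes the linearisation of a Lipschitz map.

Elements of $\mathcal F(M)$ act on all Lipschitz functions, by annihilating constants. For compact $K$, we say $f_j\to f$ *boundedly* if $f_j\to f$ uniformly and $\sup_j\mathrm{Lip}(f_j)<\infty$. A functional on $\mathrm{Lip}_0(K)$ belongs to $\mathcal F(K)$ exactly when it is continuous along such sequences. Measures are finite Borel measures.

**Proposition 7** ([ANPP, §2.4]). *If $M$ is complete and $\mathcal F(K)$ has the DPP for every compact $K\subset M$, then $\mathcal F(M)$ has the DPP.*

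**Proposition 8.**

1. *If $X$ is a separable Banach space, then $X\overset{c}{\hookrightarrow}\mathcal F(X)$. If $X$ has the bounded approximation property, so does $\mathcal F(X)$* [GK].
2. *$\mathcal F(C(K))\sim\mathcal F(c_0)$ for every infinite compact metric space $K$* [DF].
3. *$c_0$ is a Lipschitz retract of every metric space containing it* [L1].
4. *If $\dim E<\infty$, then $\mathcal F(E)$ is complemented in its bidual* [CKK].

**Proposition 9** ([Pe]). *There is a space $\mathbf P$ with a basis such that $X\overset{c}{\hookrightarrow}\mathbf P$ for every separable $X$ with the bounded approximation property. If such an $X$ also satisfies $\mathbf P\overset{c}{\hookrightarrow}X$, then $X\sim\mathbf P$.*

**Definition 10** ([We]). Let $\sigma$ be a measure on a compact metric space $K$. A *derivation* is a linear map $D:\mathrm{Lip}(K)\to L_\infty(\sigma)$ such that

- $D(fg)=f\,Dg+g\,Df$;
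- $\|D\|=\sup\{\|Df\|_\infty:\mathrm{Lip}(f)\le1\}<\infty$;
- $Df_j\to Df$ weak\* whenever $f_j\to f$ boundedly.

Derivations form an $L_\infty(\sigma)$-module $\mathcal X(\sigma)$. We call $D_1,\dots,D_n$ *independent* if $\sum h_aD_a=0$ forces all $h_a=0$. The formula $\langle[D],f\rangle=\int Df\,d\sigma$ defines an element $[D]\in\mathcal F(K)$.

A countable family $\mathcal S$ of functions *norms* a pseudometric $d$ if $d(x,y)=\sup_{s\in\mathcal S}|s(x)-s(y)|$. The following facts are standard [We, S1].

**Lemma 11.** *Let $D,D_1,\dots,D_n\in\mathcal X(\sigma)$, and let $\mathcal S$ norm the metric of $K$.*

1. *The chain rule holds for $u\circ\varphi$, where $u\in C^1(\mathbb R^n)$ and $\varphi:K\to\mathbb R^n$ is Lipschitz.*
2. *$Df=Dg$ a.e. on $\{f=g\}$.*
3. *$|Df|\le\mathrm{Lip}(f)\sup_{s\in\mathcal S}|Ds|$ a.e.*
4. *$D_1,\dots,D_n$ are independent if and only if the vectors $(D_as(x))_{s\in\mathcal S}$ are linearly independent for a.e. $x$.*

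*Proof.* For (1), approximate $u$ in $C^1$ by polynomials. For (2), take $g=0$ and apply (1) to $f-\arctan(jf)/j$, which tends to $f$ boundedly.

A 1-Lipschitz $f$ is a bounded limit of functions $\min_j\big(f(z_j)+\max_i|s_i-s_i(z_j)|\big)$, with finitely many $z_j\in K$ and $s_i\in\mathcal S$. These satisfy the bound in (3) by (2), and the bound passes to weak\* limits. For (4), choose a pointwise linear relation measurably and apply (3). ∎

## 3. Proofs of the main results

### 3.1. Weakly null sequences come from derivations

Let $K$ be a compact metric space whose metric is a sum $d=\sum_{i\ge1}d_i$ of pseudometrics. The trivial decomposition $d_1=d$ is allowed. Let $\mathcal S_i$ norm $d_i$, and put $|D|_i=\sup_{s\in\mathcal S_i}|Ds|$. The finite sums $\sum_i\pm s_i$ with $s_i\in\mathcal S_i$ norm $d$, so Lemma 11 gives
$$\sum_i|D|_i\le\|D\|,\qquad |Df|\le\mathrm{Lip}(f)\sum_i|D|_i\quad\text{a.e.}\tag{3.1}$$

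**Proposition 12.** *Every weakly null sequence in $\mathcal F(K)$ has a subsequence $(\mu_n)$ for which there is a measure $\sigma$ with the following property. For each $\delta>0$ there are $k$ and $b$ such that, for all large $n$, some $D_n\in\mathcal X(\sigma)$ satisfies*
$$\|D_n\|\le b,\qquad\|\mu_n-[D_n]\|\le2\delta,\qquad\int\sum_{i>k}|D_n|_i\,d\sigma\le\delta.$$

Let $B$ be the Stone–Čech compactification of $\{(x,y)\in K^2:x\ne y\}$. Let $p,q:B\to K$ extend the two coordinate maps, and put $\Delta=\{p=q\}$. Let $\Phi f$ and $w_{k,l}$ be the continuous extensions to $B$ of
$$\frac{f(x)-f(y)}{d(x,y)}\qquad\text{and}\qquad\sum_{k<i\le l}\frac{d_i(x,y)}{d(x,y)}.$$
Then $\|\Phi f\|_\infty=\mathrm{Lip}(f)$ and
$$\Phi(fg)=(f\circ p)\,\Phi g+(g\circ q)\,\Phi f.\tag{3.2}$$

Given $\sigma$, let $\mathcal C(k,\varepsilon)$ consist of those $\phi\in C(B)$ with $|\phi|\le1$ for which there are $l>k$ and a nonnegative $u\in C(K)$ satisfying
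$$\int u\,d\sigma\le\varepsilon,\qquad|\phi|\le w_{k,l}+u\circ p\ \text{ on }\Delta.$$
This set is a convex, symmetric, solid neighbourhood of $0$. Call $g$ *$(k,\varepsilon)$-flat* if $\Phi g\in\mathcal C(k,\varepsilon)$.

**Lemma 13.** *Suppose $\mu\in\mathcal F(K)$ and $\langle\mu,g\rangle\le\delta$ for all $(k,\varepsilon)$-flat $g$. Then some $D\in\mathcal X(\sigma)$ satisfies $\|D\|\le2\delta/\varepsilon$, $\|\mu-[D]\|\le2\delta$ and $\int\sum_{i>k}|D|_i\,d\sigma\le\delta$.*

*Proof.* By Hahn–Banach, there is a signed Radon measure $\nu$ on $B$ with $\langle\mu,f\rangle=\int\Phi f\,d\nu$ for all $f$, and $\int\phi\,d\nu\le\delta$ on $\mathcal C(k,\varepsilon)$. By solidity, $\int|\phi|\,d|\nu|\le\delta$ on this set.

Put $\rho=p_\#|\nu|$. Testing with functions that vanish on $\Delta$, with $w_{k,l}$, and with $u\circ p$, we get
$$|\nu|(B\setminus\Delta)\le\delta,\qquad\int w_{k,l}\,d|\nu|\le\delta,\qquad\int u\,d\rho\le\delta.$$
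The last inequality holds whenever $0\le u\le1$ and $\int u\,d\sigma<\varepsilon$. It extends from continuous to Borel $u$ by approximation in $L_1(\rho+\sigma)$.

Let $b=2\delta/\varepsilon$. Choose a Borel set $A$ with $\rho\le b\sigma$ on $A$ and $\rho\ge b\sigma$ off $A$. If $\sigma(K\setminus A)\ge\varepsilon$, the multiple $u$ of $\mathbf 1_{K\setminus A}$ with $\int u\,d\sigma=3\varepsilon/4$ has $\int u\,d\rho>\delta$, which is impossible. So $\sigma(K\setminus A)<\varepsilon$, and hence $\rho(K\setminus A)\le\delta$. Define $D$ by
$$\int h\,Df\,d\sigma=\int_\Delta\big((h\mathbf 1_A)\circ p\big)\,\Phi f\,d\nu\qquad(h\in L_1(\sigma)).$$
Then $\|D\|\le b$, and (3.2) gives the Leibniz rule.

To check continuity, let $f_j\to0$ boundedly, and put $\Lambda(f)=\int_\Delta\Phi f\,d\nu$. We have $\langle\mu,f_j\rangle\to0$, and $\Phi f_j\to0$ pointwise off $\Delta$. Hence $\Lambda(f_j)\to0$. For Lipschitz $h$, the same applies to $hf_j$, so
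$$\int_\Delta(h\circ p)\,\Phi f_j\,d\nu=\Lambda(hf_j)-\int_\Delta(f_j\circ p)\,\Phi h\,d\nu\to0.$$
By density, the left side tends to $0$ for every $h\in L_1(\rho)$. Thus $D$ is a derivation.

Finally, $\|\mu-[D]\|\le|\nu|(B\setminus\Delta)+\rho(K\setminus A)\le2\delta$. For $s\in\mathcal S_i$ we have $|\Phi s|\le w_{i-1,i}$, so $|D|_i\,\sigma\le p_\#(w_{i-1,i}|\nu|)$. Summing over $i>k$ gives the last estimate. ∎

*Proof of Proposition 12.* Assume $\|\mu_n\|\le1$, and write $\langle\mu_n,f\rangle=\int\Phi f\,d\nu_n$ with $\|\nu_n\|\le1$. Pass to a subsequence so that $p_\#|\nu_n|$ converges weak\* to a measure $\sigma$.

Suppose the conclusion fails for some $\delta\in(0,1]$. By Lemma 13, for each $k$ and $\varepsilon$ there are infinitely many $n$ admitting a $(k,\varepsilon)$-flat $g_n$ with $g_n(0)=0$ and $\langle\mu_n,g_n\rangle>\delta$. By Arzelà–Ascoli, we may take these $g_n$ to be uniformly Cauchy. Consider $(g_n-g_m)/2$ for $m$ large and $n$ much larger. Weak nullity gives:

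> (∗) For all $k,\varepsilon,\eta$ there are arbitrarily large $n$ admitting a $(k,\varepsilon)$-flat $g$ with $\|g\|_\infty\le\eta$ and $\langle\mu_n,g\rangle>\delta/3$.

**An inductive construction.** Start with $k_0=1$, $r_0=\operatorname{diam}K$ and $\psi_1=1$. At step $j$ we have $k_{j-1}$, $r_{j-1}$ and a Lipschitz $\psi_j:K\to[0,1]$ with $\int(1-\psi_j)\,d\sigma\le\delta/20$.

By (∗), choose $n_j>n_{j-1}$ and a $(k_{j-1},4^{-j}\delta/20)$-flat $g_j$, whose flatness is witnessed by $l=k_j$ and $u=u_j$, such that
$$\langle\mu_{n_j},g_j\rangle>\frac\delta3,\qquad\int(1-\psi_j)\circ p\,d|\nu_{n_j}|<\frac\delta{10},$$
$$\|g_j\|_\infty\mathrm{Lip}(\psi_j)\le\frac{2^{-j}\delta}{10},\qquad\|g_j\|_\infty\le2^{-j}r_{j-1}.$$
Put $h_j=\psi_jg_j$. By (3.2), $\mathrm{Lip}(h_j)\le2$ and
$$\langle\mu_{n_j},h_j\rangle>\frac\delta3-\frac\delta{10}-\frac\delta{20}>\frac\delta6.\tag{3.3}$$

Let $\chi_j:K\to[0,1]$ be Lipschitz, equal to $1$ on $\{u_j\le2^{-j}\}$ and to $0$ on $\{u_j\ge2^{1-j}\}$. Put $\psi_{j+1}=\psi_j\chi_j$. Since $\int(1-\chi_i)\,d\sigma\le2^{-i}\delta/20$ for each $i\le j$, the function $\psi_{j+1}$ satisfies the inductive requirement.

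We claim that $\sum_{i\le j}|\Phi h_i|<5$ on $\Delta$. Fix $\zeta\in\Delta$, and let $i_0$ be the first index with $u_{i_0}(p\zeta)\ge2^{1-i_0}$, if there is one. For $i<i_0$ we have $|\Phi g_i(\zeta)|\le w_{k_{i-1},k_i}(\zeta)+2^{1-i}$, and these bounds sum to at most $3$. The index $i_0$ contributes at most $1$, and $\psi_i(p\zeta)=0$ for $i>i_0$. The terms $g_i\,\Phi\psi_i$ in (3.2) add at most $1/10$. This proves the claim.

By compactness, there is $r_j\in(0,r_{j-1}/2)$ such that the same inequality holds on $\{d(p,q)\le r_j\}$. This completes step $j$.

**Conclusion.** Given $x\ne y$, choose $j$ with $r_j<d(x,y)\le r_{j-1}$. Splitting the sum into $i<j$, $i=j$ and $i>j$ gives
$$\sum_i|\Phi h_i(x,y)|\le5+2+\sum_{i>j}\frac{2\|g_i\|_\infty}{r_j}\le8.$$
Hence $\mu\mapsto(\langle\mu,h_i\rangle)_i$ is a bounded operator from $\mathcal F(K)$ to $\ell_1$. By the Schur property of $\ell_1$, it sends $(\mu_n)$ to a norm null sequence. This contradicts (3.3). ∎

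### 3.2. Sums of infinitesimally finite-dimensional spaces

*Proof of Theorem 1.* By Proposition 7, applied to the closure of $M$, it suffices to treat a compact subset $K$ of the $\ell_1$-sum. Let $P_i:K\to K_i=P_i(K)$ be the coordinate maps, and put $d_i(x,y)=d(P_ix,P_iy)$. We take $\mathcal S_i$ to consist of Lipschitz functions on $K_i$ composed with $P_i$.

**Finite rank.** Let $(D_n)$ be any sequence in some $\mathcal X(\sigma)$, and fix $i$. We claim that, for a.e. $x$, the vectors $(D_ns(x))_{s\in\mathcal S_i}$, $n\in\mathbb N$, span a finite-dimensional space.

Suppose this fails on a set $A$ of positive measure. Put $\rho=(P_i)_\#(\sigma|_A)$ and fix $N$. Partition $A$ into countably many Borel sets $A_j$, on each of which a fixed $N\times N$ submatrix of $(D_ns)$ has bounded inverse. This gives derivations $D^j_a$ vanishing off $A_j$, and functions $\varphi^j_c\in\mathrm{Lip}(K_i)$, with
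$$D^j_a(\varphi^j_c\circ P_i)=\delta_{ac}\mathbf 1_{A_j}\qquad(a,c\le N).$$
Let $E^j_af$ be the density of $(P_i)_\#\big(D^j_a(f\circ P_i)\,\sigma\big)$ with respect to $\rho$. Then $E^j_a\in\mathcal X(\rho)$ and $E^j_a\varphi^j_c=\delta_{ac}\theta_j$, where $\theta_j\ge0$ and $\sum_j\theta_j=1$.

Partition $\rho$-almost all of $K_i$ into sets $B_j\subset\{\theta_j>0\}$. For sufficiently small $t_j>0$, the sums $\sum_jt_j\mathbf 1_{B_j}E^j_a$, $a\le N$, are independent derivations. Since $N$ is arbitrary, this contradicts the hypothesis on the $i$-th summand.

**The pairings.** Let $(\mu_n)$ and $(f_n)$ be weakly null, with $\mathrm{Lip}(f_n)\le1$. It suffices to show that $\langle\mu_n,f_n\rangle\to0$ along some subsequence. Apply Proposition 12, fix $\delta>0$, and put $\tau_n=\sum_{i>k}|D_n|_i$.

For each $m$ and a.e. $x$, the inequality $|D_mf(x)|\le b\,\mathrm{Lip}(f)$ holds for all rational combinations $f$ of the $f_n$. So $f_n\mapsto D_mf_n(x)$ extends to a bounded functional, and $D_mf_n(x)\to0$ as $n\to\infty$. By (3.1), almost everywhere,
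$$|D_nf_n|\le|D_mf_n|+\sum_{i\le k}|D_n-D_m|_i+\tau_n+\tau_m.$$

Fix a point at which all these statements hold. By the claim, every subsequence has a further subsequence along which $\tau_n$ converges and the bounded vectors $(D_ns)_{s\in\mathcal S_i}$ converge in the supremum norm for each $i\le k$. Along this subsequence, let $n\to\infty$ and then $m\to\infty$. It follows that
$$\limsup_n\,(|D_nf_n|-2\tau_n)\le0\quad\text{a.e.}$$
These functions are uniformly bounded, so Fatou's lemma gives $\limsup_n\int|D_nf_n|\,d\sigma\le2\delta$. Hence $\limsup_n|\langle\mu_n,f_n\rangle|\le4\delta$, and $\delta$ was arbitrary. ∎

*Proof of Corollary 2.* We show that conditions (1) and (2) each imply that $M$ is infinitesimally finite-dimensional. Case (3) then follows too, since $\ell_1$ is an $\ell_1$-sum of lines. Suppose that a nonzero measure $\sigma$ on a compact $K\subset M$ has $n$ independent derivations for every $n$.

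**Hausdorff dimension.** Some Borel set $L\subset K$ of positive measure has finite Hausdorff dimension $s$. Fix $n>2^{s+2}$. Inverting a submatrix as above, we find a compact $A\subset L$ of positive measure, a Lipschitz $\varphi:K\to\mathbb R^n$, and derivations with $D_a\varphi_c=\delta_{ac}\mathbf 1_A$.

Put $\rho=\varphi_\#(\sigma|_A)$. For a $C^1$ vector field $U$ on $\mathbb R^n$, the chain rule gives
$$\int\operatorname{div}U\,d\rho=\sum_a\langle[D_a],U_a\circ\varphi\rangle.$$
So this integral tends to $0$ whenever $U\to0$ uniformly with bounded derivatives.

Let $G$ be the set of $z$ such that $n\rho(\overline B(z,r/2))>4\rho(\overline B(z,r))$ for arbitrarily small $r$. By the Vitali covering theorem for Radon measures [Mt, Theorem 2.8], there are finite disjoint families of such balls, with arbitrarily small radii, whose total measure is at least half the outer measure of $G$.

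Take a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1/2]$, $\chi=0$ on $[1,\infty)$ and $|\chi'|\le3$. Let $U(y)$ be the sum of $(y-z)\chi(|y-z|/r)$ over such a family. Then
$$\int\operatorname{div}U\,d\rho\ge\sum\big(n\rho(\overline B(z,r/2))-3\rho(\overline B(z,r))\big)\ge\sum\rho(\overline B(z,r)).$$
Thus $G$ is null. Consequently $\rho(\overline B(z,r))=O(r^{\log_2(n/4)})$ as $r\to0$, for a.e. $z$. The mass distribution principle gives $\dim_H\varphi(A)\ge\log_2(n/4)>s$, a contradiction.

**Nagata dimension.** By definition, there are $N$ and $c$ such that, for each $r>0$, $K$ has a cover by sets $C_l$ of diameter at most $cr$, with every set of diameter at most $r$ meeting at most $N$ of them. The cover is finite by compactness.

Pick $x_l\in C_l$, and normalise the functions $(1-4d(\cdot,C_l)/r)_+$ to a partition of unity $(\phi_l)$. At most $N$ of the $\phi_l$ are nonzero at any point. For some $C=C(N,c)$ we have $\mathrm{Lip}(\phi_l)\le C/r$, and $d(x,x_l)\le Cr$ whenever $\phi_l(x)\ne0$. Hence $\varphi^r=\sum_l\varphi(x_l)\phi_l$ tends to $\varphi$ boundedly as $r\to0$, for every Lipschitz $\varphi:K\to\mathbb R^n$.

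Let $D_1,\dots,D_n$ be independent. For a.e. $x$, the map $J_xt=(\sum_at_aD_as(x))_{s\in\mathcal S}$ embeds $\mathbb R^n$ in $\ell_\infty(\mathcal S)$. By the Kadec–Snobar theorem, every $n$-dimensional subspace is the range of a projection of norm at most $\sqrt n$. So there are a norm on $\mathbb R^n$ and an operator $Q:\ell_\infty(\mathcal S)\to\mathbb R^n$, depending on finitely many coordinates, with
$$\|J_x\|\le1,\qquad\|Q\|\le3\sqrt n,\qquad\operatorname{tr}(QJ_x)\ge n/2.$$
The norm and $Q$ can be chosen from countable families, so one choice works on a set $A$ of positive measure.

The map $\varphi(x)=Q((s(x))_s)$ is $3\sqrt n$-Lipschitz, and $\sum_aD_a\varphi_a\ge n/2$ on $A$. On the other hand, Lemma 11(2) and (3) give, for a.e. $x\in A$,
$$\sum_aD_a\varphi^r_a(x)=\sum_l\sum_a\big(\varphi_a(x_l)-\varphi_a(x)\big)D_a\phi_l(x)\le3NC^2\sqrt n.$$
Integrating over $A$ and letting $r\to0$ bounds $n$, a contradiction. ∎

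### 3.3. Subsets of reflexive spaces

*Proof of Theorem 3.* One direction is Theorem 1. For the other, let $M$ be a closed subset of a reflexive space $X$. Let $\sigma$ be a probability measure on a compact $K\subset M$ with arbitrarily many independent derivations. We construct a weakly null sequence in $\mathcal F(K)$, and a weakly null sequence of Lipschitz functions on all of $X$, whose pairings stay away from $0$. Since $K$ lies in a separable complemented subspace [L2], we may assume that $X$ is separable.

By reflexivity, each $D\in\mathcal X(\sigma)$ has a bounded measurable vector field $v_D:K\to X$ with $D\xi=\xi(v_D)$ for $\xi\in X^*$. By Lemma 11, $|Df|\le\mathrm{Lip}(f)\|v_D\|$, and independent derivations have a.e. linearly independent fields.

Let $E_1\subset E_2\subset\cdots$ be finite-dimensional subspaces with dense union. Let $\Gamma_1\subset\Gamma_2\subset\cdots$ be finite sets with dense union in $B_{X^*}$, such that $\max_{\eta\in\Gamma_n}|\eta(e)|\ge\|e\|/2$ for $e\in E_n$.

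Combine $|\Gamma_n|+1$ independent derivations with bounded measurable coefficients. This gives a derivation $D_n$ whose field $v_n$ has norm one and is annihilated by $\Gamma_n$ on a set of measure greater than $3/4$. On this set,
$$\|v_n-e\|\ge\max(\|e\|/2,\,1-\|e\|)\ge1/3\qquad(e\in E_n).$$
Hence there are a finite set $\Xi_n\subset B_{X^*}\cap E_n^\perp$ and disjoint compact subsets $A_\xi$ ($\xi\in\Xi_n$) of this set, of total measure at least $1/2$, such that $\xi(v_n)\ge1/4$ on $A_\xi$.

Choose disjointly supported Lipschitz functions $\chi_\xi:X\to[0,1]$ with $\chi_\xi=1$ on $A_\xi$. Take $\lambda_n>2n\max_\xi\mathrm{Lip}(\chi_\xi)$. Choose $\theta_\xi\in\{0,\pi/2\}$ so that $\cos^2(\lambda_n\xi+\theta_\xi)$ has integral at least $\sigma(A_\xi)/2$ over $A_\xi$. Put
$$f_n=\frac1{\lambda_n}\sum_{\xi\in\Xi_n}\chi_\xi\sin(\lambda_n\xi+\theta_\xi),\qquad D_n'=\sum_{\xi\in\Xi_n}\mathbf 1_{A_\xi}\cos(\lambda_n\xi+\theta_\xi)\,D_n.$$
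By Lemma 11, $\langle[D_n'],f_n\rangle\ge1/16$.

The fields $v_n'$ of $D_n'$ have norm at most one and are annihilated by $\Gamma_n$, so $v_n'(x)\to0$ weakly. Fix a Lipschitz $f$. Applying $|Df|\le\mathrm{Lip}(f)\|v_D\|$ to rational combinations of the $D_n'$ shows that, for a.e. $x$, the map $v_n'(x)\mapsto D_n'f(x)$ extends to a bounded functional. So $D_n'f\to0$ a.e., and $([D_n'])$ is weakly null by dominated convergence.

Finally, put $\phi_n(v)=\max_{\xi\in\Xi_n}|\xi(v)|$. Then
$$|f_n(x)-f_n(y)|\le2\phi_n(x-y)+\|x-y\|/n.$$
The functions $\phi_n$ are weakly continuous on the weakly compact ball $B_X$, and $\phi_n(v)\le\operatorname{dist}(v,E_n)\to0$. So they are weakly null in $C(B_X,w)$. By Mazur's theorem, every subsequence of $(f_n)$ has convex combinations with arbitrarily small Lipschitz constant. Thus $(f_n-f_n(0))$ is weakly null. ∎

### 3.4. The spaces $L_1$ and $c_0$

Let $(z_i)_{i\ge1}$ be linearly independent unit vectors in a Banach space $X$, with linear span $X_0$. From now on, $\sigma$ is the law of $\sum_i2^{-i}t_iz_i$, where the $t_i$ are independent and uniform on $[0,1]$.

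By the theorems of Rademacher and Fubini, a Lipschitz $f$ has, at a.e. $x$, directional derivatives $\partial_uf(x)$ that are linear in $u\in X_0$. For a field $V=\sum_jh_ju_j$, a finite sum with $h_j\in L_1(\sigma)$ and $u_j\in X_0$, put
$$\langle[V],f\rangle=\int\partial_{V(x)}f(x)\,d\sigma(x).$$
Then $\|[V]\|\le\int\|V\|\,d\sigma$.

**Lemma 14.** *We have $[V]\in\mathcal F(X)$. Let $\xi\in X^*$ be nonzero on $X_0$, let $h\in L_1(\sigma)$, and let $\beta$ be a bounded periodic Borel function of mean zero. Then, as $\lambda\to\infty$,*
$$\int h\,\beta(\lambda\xi)\,d\sigma\to0,\qquad\big\|[h\,\beta(\lambda\xi)\,u]\big\|\to0\quad(u\in X_0\cap\ker\xi).$$

*Proof.* The law of $\xi$ is absolutely continuous, so the first limit is the Riemann–Lebesgue lemma.

For the other statements, regard $h$ as a function of $(t_i)$. By density, we may assume that it is a smooth function of $t_1,\dots,t_N$ with compact support in $(0,1)^N$, and that $u\in\operatorname{span}(z_1,\dots,z_N)$. Integration by parts gives $\langle[hu],f\rangle=-\int(\partial_uh)f\,d\sigma$, so $[hu]\in\mathcal F(X)$.

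If $\xi(u)=0$, it likewise gives
$$\langle[h\,\beta(\lambda\xi)\,u],f\rangle=-\int(\partial_uh)\,\beta(\lambda\xi)\,f\,d\sigma.$$
This tends to $0$ for each $f$. The convergence is uniform on the unit ball of $\mathrm{Lip}_0(X)$, by Arzelà–Ascoli on the compact support of $\sigma$. ∎

Write $\mathrm{tri}(t)=\operatorname{dist}(t,\mathbb Z)$, and let $\mathrm{sq}:\mathbb R\to\{-1,1\}$ be its right derivative.

*Proof of Theorem 4(i).* By Propositions 8(1) and 9, it suffices to show that $Y\overset{c}{\hookrightarrow}\mathcal F(L_1)$ whenever $Y$ has a basis $(y_n)$. After renorming, the basis is normalised and monotone, so its coefficient functionals have norm at most $2$.

**The construction.** Choose finite cyclic groups $G_n=\mathbb Z/N_n\mathbb Z$ and maps $\phi_n:G_n\to[-2,2]$ whose ranges are $2^{-n}$-dense and contain $0$ and $1$. Give $\Omega=\prod_n(G_n\times\{-1,1\})$ the uniform product measure, with coordinates $(g_n,\varepsilon_n)$ and expectation $\mathbb E$. Let $X=L_1(\Omega)$, which is isometric to $L_1[0,1]$. Let $X_0$ consist of the functions of finitely many coordinates.

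Given parameters $\kappa_n,\lambda_n>0$, to be chosen below, define for $x\in X$ the function $S_0(x)=0$ and
$$\begin{aligned}
J_n(x)&=\lfloor N_n\kappa_n\mathbb Ex\rfloor\bmod N_n,\\
\xi_n(x)&=\varepsilon_n\,\phi_n(g_n-J_n(x))\,\mathbf 1_{\{\|S_{n-1}(x)\|\le2\}},\\
e_n(x)&=\mathrm{sq}\big(\lambda_n\mathbb E[\xi_n(x)\,x]\big),\\
S_n(x)&=S_{n-1}(x)+e_n(x)\,\xi_n(x)\,y_n.
\end{aligned}$$
Here $\xi_n(x)$ and $S_n(x)$ are functions on $\Omega$, with values in $[-2,2]$ and $4B_Y$ respectively. The function $\xi_n(x)$ depends on $x$ only through the *history* $H_n=(J_1,e_1,\dots,J_{n-1},e_{n-1},J_n)$, which takes finitely many values.

Call $\gamma\in G_1\times\dots\times G_n$ *admissible* if the numbers $c_m=\phi_m(\gamma_m)$ satisfy $\|\sum_{m\le j}c_my_m\|\le2$ for all $j\le n$. For such $\gamma$, define $V_0=1$ and
$$W_m=N_m\mathbf 1_{\{g_m-J_m=\gamma_m\}}V_{m-1},\qquad V_m=(1+e_m\varepsilon_m)W_m\qquad(m\le n).$$
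For each $x$, these are probability densities on $\Omega$. By induction, $S_m=\sum_{j\le m}c_jy_j$ on the support of $V_m$, and therefore
$$\mathbb E[\xi_n\varepsilon_nW_n]=c_n.$$
Fix one $\gamma$ with $c_1=\dots=c_{n-1}=0$ and $c_n=1$, and let $w_n=\varepsilon_nW_n$ for this $\gamma$. Then $\|w_n\|_1=1$ and $\mathbb E[\xi_nw_n]=1$; in particular $\xi_n(x)\ne0$. Set
$$\mu_n=[e_nw_n]\in B_{\mathcal F(X)}.$$

**Choice of parameters.** At step $n$ we choose $\kappa_n$, then a cut-off $\chi_n$, and then $\lambda_n$.

On a set where $J_1,e_1,\dots,J_{n-1},e_{n-1}$ are constant,
$$W_n-V_{n-1}=\sum_{j\in G_n}\Big(\mathbf 1_{\{J_n=j\}}-\frac1{N_n}\Big)u_j,\qquad u_j=\big(N_n\mathbf 1_{\{g_n=\gamma_n+j\}}-1\big)V_{n-1}.$$
The coefficients are periodic functions of $\kappa_n\mathbb Ex$ with mean zero, and $\mathbb Eu_j=0$. By Lemma 14, we can choose $\kappa_n$ so that, for all admissible $\gamma$,
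$$\|[W_n-V_{n-1}]\|\le2^{-n}.\tag{3.4}$$

The points at which $H_n$ is not locally constant form a closed set. It lies in countably many closed affine hyperplanes, so it is $\sigma$-null. Starting from $\chi_0=1$, we can therefore choose a Lipschitz $\chi_n$ that vanishes near this set and satisfies
$$0\le\chi_n\le\chi_{n-1},\qquad a_n:=\int\chi_n\,d\sigma>7/8.$$
Define
$$f_n(x)=\lambda_n^{-1}\chi_n(x)\,\mathrm{tri}\big(\lambda_n\mathbb E[\xi_n(x)\,x]\big).$$
This function is locally Lipschitz. On every line with direction $v$, almost everywhere,
$$\big|\partial_vf_n-\chi_ne_n\mathbb E[\xi_nv]\big|\le\lambda_n^{-1}\mathrm{Lip}(\chi_n)\|v\|.\tag{3.5}$$

Choose $\lambda_n\ge2^n(1+\mathrm{Lip}(\chi_n))$ so large that, for all admissible $\gamma$,
$$\big\|[V_n-W_n]-c_n\mu_n\big\|\le2^{-n},\tag{3.6}$$
and also
$$|\langle\mu_n,f_n\rangle-a_n|+\sum_{m<n}\big(|\langle\mu_n,f_m\rangle|+|\langle\mu_m,f_n\rangle|\big)\le2^{-n-3}.\tag{3.7}$$
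For (3.6), note that $V_n-W_n-c_ne_nw_n=e_n(\varepsilon_nW_n-c_nw_n)$. Where $H_n$ is constant, the bracket is a fixed vector annihilated by $\xi_n$, so Lemma 14 applies. In (3.7), the three kinds of terms tend to $0$ as $\lambda_n\to\infty$. This follows, respectively, from (3.5), from the first limit in Lemma 14, and from the fact that $f_n\to0$ uniformly with $\mathrm{Lip}(f_n)\le3$.

**The embedding.** For admissible $\gamma$, summing (3.4) and (3.6) gives
$$\Big\|\sum_{m\le n}c_m\mu_m\Big\|\le\|[V_n]\|+\|[V_0]\|+2\le4.$$
If $\|\sum_{m\le n}t_my_m\|\le1$, there is an admissible $\gamma$ with $|c_m-t_m|\le2^{-m}$. Hence $Ty_n=\mu_n$ defines an operator $T:Y\to\mathcal F(X)$ with $\|T\|\le5$.

**The projection.** Since $(\chi_n)$ decreases, summation by parts gives
$$\Big\|\sum_{n\le N}\chi_ne_n\mathbb E[\xi_nv]\,y_n\Big\|=\Big\|\sum_{n\le N}\chi_n\,\mathbb E[(S_n-S_{n-1})v]\Big\|\le4\|v\|.$$
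Together with (3.5), this shows that $F=\sum_nf_ny_n$ is a $5$-Lipschitz map from $X$ to $Y$, with $F(0)=0$.

Let $A$ be the diagonal operator $Ay_n=a_ny_n$. Since $(a_n)$ decreases within $[7/8,1]$, summation by parts gives $\|I-A\|\le1/4$. By (3.7), $\sum_n\|\hat FTy_n-a_ny_n\|\le1/8$, so $\|\hat FT-A\|\le1/4$. Thus $\hat FT$ is invertible, and $Y\overset{c}{\hookrightarrow}\mathcal F(X)$. ∎

*Proof of Theorem 4(ii).* By Proposition 8(2) and (3), it suffices to treat $X=C(\Omega)$, where $\Omega=\{-1,1\}^{\mathbb N}$ has coordinates $\varepsilon_n$ and the uniform measure. Again let $X_0$ consist of the functions of finitely many coordinates. Put
$$\xi_n(x)=\mathbb E[\varepsilon_nx],\qquad e_n=\mathrm{sq}(\lambda_n\xi_n),\qquad\mu_n=[e_n\varepsilon_n].$$
By Bessel's inequality, $F=(\lambda_n^{-1}\mathrm{tri}(\lambda_n\xi_n))_n$ is a 1-Lipschitz map into $\ell_2$. Moreover, $\hat F\mu_n$ is the $n$-th unit vector. It remains to choose $(\lambda_n)$ so that $(\mu_n)$ has an upper $\ell_2$-estimate.

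Let $U_n$ be the finite-dimensional space of functions of $\varepsilon_1,\dots,\varepsilon_n$ annihilated by $\xi_n$. By Lemma 14, we can choose $\lambda_n$ inductively so that $\|[e_nu]\|\le2^{-n}$ whenever $u$ is a function of $(e_1,\dots,e_{n-1})$ with values in the unit ball of $U_n$.

Let $(c_n)$ be finitely supported with $\sum c_n^2\le1$. Let $I_n(x)\in C(\Omega)$ be the indicator of the event
$$\Big|\sum_{i\le j}c_ie_i(x)\varepsilon_i\Big|\le2\quad\text{for all }j<n.$$
Its probability $p_n$ does not depend on $x$. It decreases with $n$, and $p_n\ge3/4$ by Kolmogorov's inequality.

Put $v_n=I_n\varepsilon_n/p_n$. Then $v_n-\varepsilon_n$ lies in the unit ball of $U_n$. The partial sums of $\sum c_ne_nI_n\varepsilon_n$ are bounded by $3$, so summation by parts gives $\|\sum c_ne_n(x)v_n(x)\|_\infty\le5$ for every $x$. Therefore $\|\sum c_n\mu_n\|\le6$. ∎

*Proof of Corollary 5.* Compact subsets of $\ell_1(\Gamma)$ lie in copies of $\ell_1$, so Corollary 2 and Proposition 7 give one direction.

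The spaces $c_0(\Gamma)$, $C(K)$ and $L_\infty(\mu)$ contain $c_0$, and Theorem 4(ii) applies. A space $L_1(\mu)$ that is not of the form $\ell_1(\Gamma)$ contains $L_1[0,1]$ as a complemented subspace, and Theorem 4(i) applies. For $1<p<\infty$, use $\ell_p\overset{c}{\hookrightarrow}L_p(\mu)$ and Proposition 8(1). ∎

### 3.5. The space $\mathcal F(\ell_1)$ and $\ell_1$-sums

*Proof of Theorem 6.* The second assertion follows from the first by Proposition 8(4).

Choose subspaces $Y_k\subset X_k=\ell_1^{N_k}$ such that every projection of $X_k$ onto $Y_k$ has norm at least $k$. By Grothendieck's theorem, almost Euclidean subspaces of large dimension will do. Write
$$\ell_1=\mathbb Rz_1\oplus_1\Big(\bigoplus_kX_k\Big)_{\ell_1}.$$
Let $z_2,z_3,\dots$ enumerate normalised bases of all the $Y_k$, and define $\sigma$ as in §3.4. The set
$$\mathcal W=\{[hz_1]:|h|\le1\}\subset\mathcal F(\ell_1)$$
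is weakly compact, being a bounded linear image of a weakly compact subset of $L_1(\sigma)$.

Suppose that $\mathcal F(\ell_1)\overset{c}{\hookrightarrow}(\bigoplus_nZ_n)_{\ell_1}$. Weakly compact subsets of an $\ell_1$-sum have uniformly small tails. So some operator on $\mathcal F(\ell_1)$ that factors through a finite sum $Z_1\oplus\dots\oplus Z_n$ is within $1/4$ of the identity on $\mathcal W$. That finite sum is complemented in its bidual. Hence there is a bounded operator
$$R:\mathcal F(\ell_1)^{**}\to\mathcal F(\ell_1),\qquad\|R\mu-\mu\|\le1/4\quad(\mu\in\mathcal W).\tag{3.8}$$

Fix $k>2\|R\|$. Put $E=\mathbb Rz_1\oplus_1X_k=\ell_1^N$ and $Y=\mathbb Rz_1\oplus Y_k$. We construct a projection of $E$ onto $Y$ of norm at most $2\|R\|$. Compressing it to $X_k$ then contradicts the choice of $Y_k$.

**A kernel.** Let $K=[-1,1]^N\subset E$ and $L=K\cap Y$. Let $\Pi:\ell_1\to E$ be the coordinate projection, and let $r:\ell_1\to K$ be $\Pi$ followed by truncation of the coordinates. Then $r$ is 1-Lipschitz. For $\sigma$-a.e. $x$, we have $\Pi x\in L$ and $r=\Pi$ near $x$.

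Let $(\phi_j)$ be a smooth approximate identity on $E$, and let $\mathcal U$ be a free ultrafilter. For bounded Borel $h$ on $L$ and $w\in E$, define $\Lambda(h,w)\in\mathcal F(\ell_1)^{**}$ by
$$\langle\Lambda(h,w),f\rangle=\lim_{j,\mathcal U}\int h(\Pi x)\,\partial_w(f*\phi_j)(x)\,d\sigma(x),$$
where the convolution is in the $E$-variable. This is bilinear in $(h,w)$ and has norm at most $\|w\|\int|h\circ\Pi|\,d\sigma$. For $w\in Y$ it equals $[(h\circ\Pi)w]$. Put
$$A(h,w)=\hat rR\Lambda(h,w)\in\mathcal F(K).$$

Let $w$ be a coordinate vector, $h_i\in C(L)$ and $f_i\in C^1(E)$. Approximating the $h_i$ by simple functions on a common partition gives
$$\Big|\sum_i\langle A(h_i,w),f_i\rangle\Big|\le\|R\|\sup_{x\in L,\,y\in K}\Big\|\sum_ih_i(x)\nabla f_i(y)\Big\|_\infty.$$
By Hahn–Banach, there is an $E$-valued measure $\nu_w$ on $L\times K$, of variation at most $\|R\|$, such that
$$\langle A(h,w),f\rangle=\int h(x)\,\nabla f(y)\cdot d\nu_w(x,y).$$
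Extend $w\mapsto\nu_w$ linearly, and define $Tw=\nu_w(\{x=y\})$. Since $E=\ell_1^N$, we have $\|T\|\le\|R\|$.

**The range of $T$ lies in $Y$.** Let $\xi\in E^*$ vanish on $Y$, and let $g\in C^1(E)$. As $t\to0$, the functions $g\cdot t\arctan(\xi/t)$ tend to $0$ boundedly on $K$. Their gradients tend pointwise to $g\,\mathbf 1_{\ker\xi}\,\xi$. Since $A(h,w)\in\mathcal F(K)$, dominated convergence gives
$$\int h(x)\,g(y)\,\mathbf 1_{\ker\xi}(y)\,d(\xi\circ\nu_w)=0.$$
As $h$ and $g$ are arbitrary, $\xi\circ\nu_w$ vanishes on $L\times(K\cap\ker\xi)$. This set contains the diagonal, so $\xi(Tw)=0$.

**$T$ is a nonzero scalar on $Y$.** For $\xi\in E^*$, put
$$\begin{aligned}
G_w(\lambda)&=\big\langle A(\cos\lambda\xi,w),\lambda^{-1}\sin\lambda\xi\big\rangle-\big\langle A(\sin\lambda\xi,w),\lambda^{-1}\cos\lambda\xi\big\rangle\\
&=\int\cos\big(\lambda\xi(x-y)\big)\,d(\xi\circ\nu_w).
\end{aligned}$$
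By Fubini's theorem, for Lebesgue-a.e. $\xi$ the set $\{x\ne y:\xi(x-y)=0\}$ is null for every $|\nu_w|$. We consider only such $\xi$, with $\xi|_Y\ne0$. Then
$$\frac1t\int_0^tG_w(\lambda)\,d\lambda\to\xi(Tw)\qquad(t\to\infty).$$

If $w\in Y\cap\ker\xi$, Lemma 14 gives $G_w(\lambda)\to0$, and so $\xi(Tw)=0$. Thus almost every element of $Y^*$ is an eigenvector of $(T|_Y)^*$. It follows that $T|_Y=\alpha I$ for a scalar $\alpha$.

Now take $w=z_1$. By (3.8), replacing $R$ by the identity changes each of the two pairings in $G_w$ by at most $\|\xi\|/4$. After this replacement, the expression equals $\xi(z_1)$. Hence
$$|\alpha-1|\,|\xi(z_1)|\le\|\xi\|/2$$
for almost every $\xi$, and by continuity for all $\xi$. So $\alpha\ge1/2$, and $T/\alpha$ is the required projection. ∎

## 4. Open problems

Theorem 3 and Corollary 5 give complete answers for closed subsets of reflexive spaces and for the classical Banach spaces. We do not have a characterisation for all metric spaces, or even for all Banach spaces. Both spaces in Theorem 4 fail the Radon–Nikodým property, which suggests a first step.

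**Problem 1.** For which Banach spaces $X$ does $\mathcal F(X)$ have the DPP? Must such an $X$ have the Radon–Nikodým property?

The DPP of a dual space implies that of its predual, so a positive answer to the next problem would strengthen Mason's theorem in a different direction. Our proof of Proposition 12 uses weak\* continuity of the $\mu_n$, and does not apply to it.

**Problem 2.** Does $\mathrm{Lip}_0(\mathbb R^d)$ have the DPP for $d\ge2$?
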